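# A short variational proof of the recovery theorem for Spectral Energy Pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Wang and Eldar proved that their algorithm, Spectral Energy Pursuit (SEP), recovers a sparse principal component from $O(\max_p p\,s(p)^2\log n)$ samples, where $s$ describes the energy profile of the spike. We give a half-page proof of a stronger statement. Each of the three operations of SEP is a maximization, and we apply the same one-line inequality to all three. No eigenvector perturbation theory is used. As a complement, we show that SEP attains the sharp dependence of the error on the spike strength, which those authors left open.

## 1. The theorem and previous work

Let $n\ge2$, $1\le k\le n$ and $\theta>0$. Let $v\in\mathbb R^n$ be a unit vector with at most $k$ nonzero entries. The $m$ rows of the data matrix $X$ are independent samples from $N(0,\Sigma)$, where $\Sigma=I+\theta vv^\top$. Put
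$$\Gamma=X^\top X/m-I,\qquad W=\Gamma-\theta vv^\top .$$
With $v_{(1)}\ge v_{(2)}\ge\cdots$ the sorted absolute entries of $v$, define
$$s(p)=\Big(\sum_{i\le p}v_{(i)}^2\Big)^{-1},\qquad M=\max_{1\le p\le k}p\,s(p)^2 .$$
Note that $s(k)=1$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $x_S$ for $x$ with its entries outside $S$ set to zero. For unit vectors, $\sin\angle(x,y)=\sqrt{1-\langle x,y\rangle^2}$.

**The algorithm SEP** [1, Algorithm 1]. Start with $S_1=\{j\}$, where $j$ maximizes $|\Gamma_{jj}|$. For $p=1,\dots,k$:

1. Let $e_p$ be a unit eigenvector for the largest eigenvalue of $\Gamma_{S_p,S_p}$, padded with zeros.
2. If $p<k$, let $S_{p+1}$ index the $p+1$ entries of $\Gamma e_p$ that are largest in absolute value.

The output is $\hat v=e_k$. Ties may be broken arbitrarily. The procedure makes sense for any symmetric matrix in place of $\Gamma$, and is unchanged if that matrix is multiplied by a positive number.

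Fix an absolute constant $C_0>0$, and let $\mathcal E_q$ be the event
$$\|W_{U,U}\|\le C_0(1+\theta)\sqrt{|U|\log n/m}\quad\text{for all }U\subseteq[n]\text{ with }|U|\le q .$$
The main theorem of [1] is the following.

**Theorem A** (Xu, Wang and Eldar [1, Theorem 1]). *There are absolute constants $C_1,C_2$ such that the following holds on $\mathcal E_n$ for every $\gamma\in(0,1)$. If*
$$m\ge C_1\frac{(1+\theta)^2}{\theta^2\gamma^2(1-\sqrt\gamma)^2}\,M\log n,$$
*then $\|v_{S_k}\|\ge\sqrt\gamma$ and*
$$\sin\angle(\hat v,v)\le\sqrt{1-\gamma}+\frac{C_2(1+\theta)}{\theta\gamma}\sqrt{\frac{k\log n}{m}} .$$

For fixed $\theta$ and $\gamma$, this refines the sample size $k^2\log n$ of diagonal thresholding [3] and the sample size $k\,s(1)\log n$ of Cai, Xian and Ying [4]. The proof in [1] is the only one I know. A sequel [2] gives an analogue for sparse canonical correlation analysis, with the same dependence on $\gamma$ and the same two-term form of error bound.

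## 2. What is new

**Theorem 1.** *Let $\gamma\in(0,1)$. On $\mathcal E_{4k}$, if*
$$m\ge1600\,C_0^2\,\frac{(1+\theta)^2}{\theta^2(1-\gamma)^2}\,M\log n, \tag{1}$$
*then $\|v_{S_k}\|\ge\sqrt\gamma$ and $\sin\angle(\hat v,v)\le\sqrt{1-\gamma}$.*

Since $\mathcal E_n\subseteq\mathcal E_{4k}$ and $\gamma(1-\sqrt\gamma)\le1-\gamma$, this gives Theorem A with $C_1=1600C_0^2$ and $C_2=0$.

The main contribution is the proof. The argument in [1] is an induction on the captured energy $\|v_{S_p}\|$. Besides the base case and inductive step (Propositions 3 and 4 there), it uses:

- the Davis–Kahan theorem, to turn energy into alignment in each round (Lemmas 2 and 3);
- estimates on rectangular blocks, to turn alignment back into energy (Lemma 4);
- the monotonicity of $p\,s(p)$ and a comparison of sample-size conditions, to merge the requirements of those two conversions (Lemma 1);
- a final stage, with a second use of Davis–Kahan and a triangle inequality for angles.

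We keep the induction over rounds, but track only the alignment $\langle v,e_p\rangle^2$. The eigenvector enters only as the maximizer of a quadratic form, so it is handled exactly like the two selection rules. One inequality then replaces both conversions. There is a single noise condition, so nothing has to be merged. There is no final stage, because the invariant at $p=k$ already contains both conclusions.

That inequality is the familiar "basic inequality" of M-estimation. Vu and Lei [5] used a form of it to analyze the global sparse maximizer. Our comparisons for the two selection rules are variational forms of those in [1], and the vector $z$ below is a truncated power iterate in the sense of Yuan and Zhang [6].

Section 3 is the entire proof and cites no outside result. Section 4 contains two complements that the proof does not need.

## 3. The proof

We use the following observation three times.

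> $(\ast)$ If $|f-g|\le\eta$ on a set $K$ and $\hat x$ maximizes $f$ on $K$, then $g(\hat x)\ge g(x)-2\eta$ for all $x\in K$.

Indeed, $g(\hat x)\ge f(\hat x)-\eta\ge f(x)-\eta\ge g(x)-2\eta$.

Let $K_p$ be the set of unit vectors with at most $p$ nonzero entries. By Cauchy–Schwarz, a linear form $\langle u,\cdot\rangle$ attains its maximum over $K_p$ at a vector supported on the $p$ largest entries of $|u|$, and the maximum is the norm of those entries. In particular,
$$a_p:=\max_{x\in K_p}\langle v,x\rangle=s(p)^{-1/2},\qquad 0<a_1\le\dots\le a_k=1 .$$

**Lemma 2.** *Let $A$ be symmetric and $0\le\delta\le1/20$. Suppose that*
$$|x^\top Ay-\langle v,x\rangle\langle v,y\rangle|\le\delta a_p^2\qquad\text{for all }1\le p\le k\text{ and }x,y\in K_{p+1}. \tag{2}$$
*Then SEP run on $A$ satisfies $\langle v,e_p\rangle^2\ge(1-10\delta)a_p^2$ for all $1\le p\le k$.*

*Proof.* The vector $e_1$ maximizes $|x^\top Ax|$ on $K_1$. So $(\ast)$ with $g(x)=\langle v,x\rangle^2$ gives $\langle v,e_1\rangle^2\ge(1-2\delta)a_1^2$.

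Suppose the claim holds for some $p<k$. Then $\alpha:=|\langle v,e_p\rangle|\ge a_p/2$. By the choice of $S_{p+1}$, the linear form $x^\top Ae_p$ has a maximizer $z$ on $K_{p+1}$ that is supported in $S_{p+1}$. Apply $(\ast)$ with $g(x)=\langle v,x\rangle\langle v,e_p\rangle$, whose maximum is $\alpha a_{p+1}$, and divide by $\alpha$:
$$|\langle v,z\rangle|\ge a_{p+1}-2\delta a_p^2/\alpha\ge(1-4\delta)a_{p+1}.$$

Finally, $e_{p+1}$ maximizes $x^\top Ax$ among the unit vectors supported in $S_{p+1}$, and $z$ is one of them. So $(\ast)$ with $g(x)=\langle v,x\rangle^2$ gives
$$\langle v,e_{p+1}\rangle^2\ge\langle v,z\rangle^2-2\delta a_p^2\ge\big((1-4\delta)^2-2\delta\big)a_{p+1}^2\ge(1-10\delta)a_{p+1}^2 .\qquad\blacksquare$$

**Proof of Theorem 1.** Take $A=\Gamma/\theta=vv^\top+W/\theta$ and $\delta=(1-\gamma)/20$. Any $x,y\in K_{p+1}$ are supported in a common set of size at most $2p+2\le4p$. Hence $\mathcal E_{4k}$, (1) and the definition of $M$ give, in turn,
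$$\frac{|x^\top Wy|}{\theta}\le\frac{2C_0(1+\theta)}{\theta}\sqrt{\frac{p\log n}{m}}\le\delta\sqrt{\frac pM}\le\delta a_p^2 .$$
This is (2), so Lemma 2 gives $\langle v,\hat v\rangle^2\ge1-10\delta\ge\gamma$. Therefore $\sin\angle(\hat v,v)\le\sqrt{1-\gamma}$. Since $\hat v$ is a unit vector supported in $S_k$, also $\|v_{S_k}\|\ge|\langle v,\hat v\rangle|\ge\sqrt\gamma$. $\blacksquare$

This completes the proof of Theorem A.

## 4. Complements

Write $L=(\log n)/m$. We use one standard result ([7, Theorem II.13]; [8, Corollary 5.35]). If $G$ is an $m\times q$ matrix of independent standard Gaussians and $t\ge0$, then with probability at least $1-2e^{-t^2/2}$,
$$\big|\|Gx\|-\sqrt m\big|\le\sqrt q+t\quad\text{for all unit }x\in\mathbb R^q .$$
For $t=\sqrt{6q\log n}$ the right side is at most $4\sqrt{q\log n}$. Therefore
$$\|G^\top G/m-I\|\le8\sqrt{qL}+16qL\quad\text{with probability at least }1-2n^{-3q}. \tag{3}$$
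If (3) is applied to one $m\times|U|$ matrix for each nonempty $U\subseteq[n]$, the total failure probability is at most $\sum_{q\ge1}2n^{q}n^{-3q}\le3n^{-2}$.

### 4.1 The probability of the noise event

**Proposition 3.** *Take $C_0=12$. If $m\ge64k\log n$, then $\mathbb P(\mathcal E_{4k})\ge1-3n^{-2}$. In particular, this holds under (1).*

*Proof.* Let $X_U$ consist of the columns of $X$ indexed by $U$, and let $q=|U|\le4k$. Apply (3) to $G=X_U\Sigma_{U,U}^{-1/2}$. Since
$$W_{U,U}=\Sigma_{U,U}^{1/2}(G^\top G/m-I)\Sigma_{U,U}^{1/2},\qquad \|\Sigma_{U,U}\|\le1+\theta,\qquad\sqrt{qL}\le\tfrac14,$$
we get $\|W_{U,U}\|\le12(1+\theta)\sqrt{qL}$. The last assertion follows from $M\ge k$. $\blacksquare$

The restriction to small blocks matters. Proposition 1 of [1] asserts that $\mathcal E_n$ has high probability with no condition on $m$, and this fails in high dimension. Suppose $C_0(1+\theta)\sqrt L\le1/2$. On $\mathcal E_n$, the matrix $X^\top X/m$ has trace at least $n/2$ and rank at most $m$, so
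$$\frac n{2m}\le\|X^\top X/m\|\le(1+\theta)\Big(1+C_0\sqrt{\frac{n\log n}{m}}\Big).$$
For fixed $\theta$, the event $\mathcal E_n$ is thus empty once $m/\log n$ and $n/(m\log n)$ are both large. The proof of Theorem A in [1] uses only blocks of size at most $2k$, so the same restriction repairs it.

### 4.2 The sharp error rate

In [1], the term $\sqrt{1-\gamma}$ is removed by adding a truncated power step to the algorithm. The resulting bound does not tend to zero as $\theta\to\infty$, and obtaining the expected decay $1/\sqrt{\theta m}$ is left open [1, Section V-E, item (iii)]. Lemma 2 gives this decay for SEP itself, because we may rescale $\Gamma$ by the empirical spike strength instead of $\theta$.

**Theorem 4.** *There is an absolute constant $C$ such that, if*
$$m\ge C\Big(1+\frac k\theta+\frac M{\theta^2}\Big)\log n,$$
*then with probability at least $1-6n^{-2}$ the output of SEP satisfies*
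$$\sin\angle(\hat v,v)\le C\sqrt{\frac{1+\theta}{\theta^2}\cdot\frac{k\log n}{m}} .$$

For $k\ge2$ this is the minimax rate of [5], up to the difference between $\log n$ and $\log(en/k)$.

*Proof.* We take $C=10^6$.

*Step 1: checking (2).* Use the standard factor representation $X=\sqrt\theta\,gv^\top+Z$, as in [3], where $g\in\mathbb R^m$ and $Z\in\mathbb R^{m\times n}$ are independent and standard Gaussian. Put
$$\beta=\frac{\theta\|g\|^2}{m},\qquad h=\frac{Z^\top g}{\sqrt\theta\,\|g\|^2},\qquad A=\frac\Gamma\beta .$$
Expanding $X^\top X$ gives
$$N:=A-vv^\top=vh^\top+hv^\top+(Z^\top Z/m-I)/\beta .$$
Given $g$, the entries of $h$ are centered Gaussians of variance $1/(\beta m)$. The following therefore hold together with probability at least $1-6n^{-2}$:

- $\beta\ge\theta/2$, by (3) for $G=g$ (failure probability at most $2n^{-3}$);
- $\|h\|_\infty\le\sqrt{6L/\beta}$, by the Gaussian tail bound (at most $2n^{-2}$);
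- the bound in (3) for every column submatrix $Z_U$ (at most $3n^{-2}$).

For $x\in K_{p+1}\subseteq K_{2p}$ we have $|\langle v,x\rangle|\le\sqrt2\,a_p$ and $|\langle h,x\rangle|\le\sqrt{2p}\,\|h\|_\infty$. So for $x,y\in K_{p+1}$,
$$|x^\top Ny|\le\eta_p:=14a_p\sqrt{\frac{pL}\theta}+\frac{32\sqrt{pL}}\theta+\frac{128pL}\theta . \tag{4}$$
Since $v$ is a $k$-sparse unit vector, $a_p^2\ge p/k$ for $p\le k$. Hence
$$\frac{\eta_p}{a_p^2}\le14\sqrt{\frac{kL}\theta}+\frac{32\sqrt{ML}}\theta+\frac{128kL}\theta\le\frac{46}{\sqrt C}+\frac{128}C\le\frac1{20}.$$
Lemma 2 now gives $\langle v,e_p\rangle^2\ge a_p^2/2$ for all $p\le k$. If $k=1$, this forces $\hat v=\pm v$, so assume $k\ge2$.

*Step 2: the last round.* Write $S=S_k$, $e=e_{k-1}$ and $\eta=\eta_k\le1/20$. Then $|\langle v,e\rangle|\ge1/2$, because $a_{k-1}^2\ge1/2$. By (4), $\|(Ny)_R\|\le\eta$ whenever $y\in K_k$ and $|R|\le k$.

We use the usual exchange argument for hard thresholding, which also appears in [1, Proposition 6]. Let $T$ be a set of size $k$ containing the support of $v$, and let $u=Ae=\langle v,e\rangle v+Ne$. The sets $T\setminus S$ and $S\setminus T$ have the same size, so the choice of $S$ gives
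$$\|u_{T\setminus S}\|\le\|u_{S\setminus T}\|=\|(Ne)_{S\setminus T}\|\le\eta .$$
Thus $|\langle v,e\rangle|\,\|v_{T\setminus S}\|\le2\eta$, and so $\|v-v_S\|\le4\eta$.

The eigenvector equation for $\hat v$ reads
$$\lambda\hat v=\langle v,\hat v\rangle v_S+(N\hat v)_S,\qquad \lambda=\hat v^\top A\hat v\ge\tfrac12-\eta\ge\tfrac9{20}.$$
So $\lambda\hat v$ lies within $5\eta$ of the line $\mathbb Rv$, and $\sin\angle(\hat v,v)\le5\eta/\lambda\le12\eta$. Finally, $kL/\theta\le10^{-6}$ gives
$$\eta\le15\sqrt{kL/\theta}+32\sqrt{kL}/\theta\le47\sqrt{(1+\theta)kL}/\theta .\qquad\blacksquare$$
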